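\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage{geometry}

\title{Integral homology of complex braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{athm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\fib}{\mathrm{fib}}
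\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\begin{abstract}
We compute the integral homology of the complex braid groups $B(e,e,n)$ and $B(de,e,n)$, in all degrees and for all values of the parameters. For odd $n$ we also determine the stable homotopy type of their classifying spaces. For even $n$ there are further summands, which contain torsion of unbounded order as soon as $e\ge3$. We deduce the exact stable range, and we prove that the scanning maps conjectured by Bianchi, Callegaro, Caputi and Salvatore induce the quillenizations of the stable classifying spaces.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the integral homology of the braid groups attached to the infinite series $G(de,e,n)$ of complex reflection groups. They form two families, $B(e,e,n)$ and $B(de,e,n)$ with $d\ge2$, the second of which does not depend on $d$. The homology of the classical braid group $\Br_n=B(1,1,n)$ is known from \cite{Fuks,Cohen,Vai}. Goryunov \cite{Gor} treated the Artin groups $B(2,1,n)$ and $B(2,2,n)$ of types $C$ and $D$; see also \cite{Wei}.

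For general $e$, Lehrer \cite{Leh} found the rational homology. Callegaro and Marin \cite{CM} computed $H_2$ for both families, and the homology of $B(de,e,n)$ with field coefficients. They observed that $p^2$-torsion occurs and left the integral homology open. Callegaro and Salvetti \cite{CS} proved homological stability for $B(e,e,n)$, and determined its integral homology for $n$ odd and $e$ squarefree (for even $n$ see Remark \ref{rem:CS}). Recently Bianchi, Callegaro, Caputi and Salvatore \cite{BCCS} settled the limit $n\to\infty$ by proving the equivalences
\begin{equation}\label{eq:BCCS}
\bB B(e,e,\infty)^+\simeq\Omega^2S^3\times\fib(S^3\xrightarrow{e}S^3),\qquad
\bB B(de,e,\infty)^+\simeq\Omega^2S^3\times\Omega S^2,
\end{equation}
and they conjectured that these are realized by explicit scanning maps.

Our aim is to replace the limit by an exact computation for each $n$. Throughout the paper we set
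\[
g=\gcd(e,2),\qquad f=e/g.
\]

\begin{athm}\label{thm:1}
For all $e,n\ge1$, $d\ge2$ and $i\ge0$ there are isomorphisms
\begin{align*}
H_i(B(e,e,n))&\cong H_i(\Br_n)\oplus\bigoplus_{j\ge1}H_{i-2j}(\Br_{n-2j-1};\bZ/e)\oplus V_i\oplus W_i^{\oplus(g-1)},\\
H_i(B(de,e,n))&\cong\bigoplus_{j\ge0}\Big(H_{i-2j}(\Br_{n-2j-1})\oplus H_{i-2j-1}(\Br_{n-2j-1})\Big)\oplus W_i^{\oplus g}.
\end{align*}
The graded groups $V$ and $W$ depend only on $n$ and $f$. They vanish for odd $n$, and for even $n$ they are given by Theorem \ref{thm:2}.
\end{athm}

The sums over $j$ converge, as $n\to\infty$, to give the homology of the products in \eqref{eq:BCCS}, which we do not use in the proof. The groups $V$ and $W$ are described one prime at a time.

\begin{notation}\label{not:main}
Fix a prime $p$ and write $Z_a=\bZ/p^a$. We use additive notation for finite abelian $p$-groups: a sum is a direct sum, and subtracting $Z_a$ means deleting one such cyclic summand. For $0\le c\le k$ and $i\ge0$ we put
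\[
\Theta(k,c)=\sum_{j=0}^{c-1}(p^{j+1}-p^j)\,Z_{k-j},\qquad
\Psi_i=\prod_{j>i}\frac{1+q^{2p^j-1}z^{p^j}}{1-q^{2p^j-2}z^{p^j}}.
\]
For a function $\kappa(N,h)$ we define the following series, in which $l$ runs over positive integers:
\[
\Pi_\kappa=\sum_{i\ge0}(\Psi_i-1)\Big(\sum_{\ord_pl=i}\kappa(p^i,l-p^i)\,q^{2l-1}z^l+\sum_{\ord_pl>i}\kappa(p^{i+1}-p^i,l-p^{i+1})\,q^{2l-2}z^l\Big).
\]
\end{notation}

\begin{athm}\label{thm:2}
Let $n=2m$. The group $V$ is finite, and it is zero for $m=1$. The group $W$ has rank one in degrees $n-1$ and $n$, and rank zero in the other degrees. For a prime $p$ put $k=\ord_pm$, $r=\ord_pf$ and $c=\min(k,r)$.
\begin{enumerate}
\item The $p$-primary torsion of $W$ is $W'\oplus W''$. The only nonzero degrees of $W'$ are
\[
W'_{n-1}=\Theta(k,c),\qquad W'_{n-2}=\Theta(c,c)+p^r(k-c)Z_1.
\]
The group $W''$ is a graded $\bF_p$-vector space. Its Poincar\'e polynomial is the coefficient of $z^m$ in $\Pi_\kappa$, for $\kappa(N,h)=\min(N,p^r)$.
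\item Let $m\ge2$. Put $\delta=1$ if $m=p^k$ and $k\le r$, and $\delta=0$ otherwise. The $p$-primary part of $V$ is $V'\oplus V''$. The only nonzero degrees of $V'$ are
\begin{align*}
V'_{n-1}&=\begin{cases}\Theta(k,c)+Z_r-\delta Z_1&\text{if }k<r,\\ \Theta(k,c)+Z_{k+1}-Z_{k-r+1+\delta}&\text{if }k\ge r,\end{cases}\\
V'_{n-2}&=\Theta(c,c)+(p^r-1)(k-c)Z_1-\delta Z_1.
\end{align*}
The group $V''$ is a graded $\bF_p$-vector space. Its Poincar\'e polynomial is the coefficient of $z^m$ in $\Pi_\kappa$, for $\kappa(N,0)=\min(N-1,p^r-1)$ and $\kappa(N,h)=\min(N,p^r-1)$ if $h>0$.
\end{enumerate}
\end{athm}

\begin{remark}
For example, $H_{17}(B(3,3,18))\cong\bZ/27\oplus\bZ/9$. More generally, for each fixed $e\ge3$ the groups $H_{n-1}$ of either family contain elements of arbitrarily large finite order as $n$ varies. This cannot be seen from \eqref{eq:BCCS}, and it does not happen in types $A$, $C$ and $D$.
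\end{remark}

As an application we find exactly when the stable answer is reached.

\begin{athm}\label{thm:3}
Let $G_n$ be either $B(e,e,n)$ or $B(de,e,n)$, and let $i,n\ge1$. The map $H_i(G_n)\to H_i(G_\infty)$ is
\begin{enumerate}
\item split injective whenever $n$ is odd;
\item surjective if and only if $n\ge2i$;
\item bijective if and only if $n\ge2i$ for odd $e$, and if and only if $n\ge2i+1$ for even $e$.
\end{enumerate}
\end{athm}

For $B(e,e,n)$, surjectivity for $n\ge2i$ and bijectivity for $n>2i$ are due to \cite{CS}; stability for $B(de,e,n)$ is in \cite{CM}.

We next turn to the conjecture of \cite[Section 5]{BCCS}. Let $\A=\coprod_n\bB\Br_n$ be the braid monoid, and let $\D(e)$ and $\D^*(e)$ be the $\A$-modules formed by the classifying spaces of the two families. Let $\Omega S^2\langle e\rangle$ be the connected $e$-fold covering of $\Omega S^2$. The definitions, including those of the scanning maps, are recalled in Section \ref{sec:scan}.

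\begin{athm}\label{thm:4}
The scanning maps of \cite{BCCS} extend to equivalences
\[
\bB(\D(e),\A,*)\xrightarrow{\ \simeq\ }\fib(S^3\xrightarrow{e}S^3),\qquad
\bB(\D^*(e),\A,*)\xrightarrow{\ \simeq\ }\Omega S^2\langle e\rangle.
\]
Hence, together with Segal's map to $\Omega^2S^3$, they induce equivalences as in \eqref{eq:BCCS}.
\end{athm}

For odd $n$, scanning also lifts Theorem \ref{thm:1} to spectra. We write $P^{j+1}(e)$ for the Moore space obtained by attaching a cell to $S^j$ with degree $e$.

\begin{athm}\label{thm:5}
For odd $n$ there are equivalences of spectra
\begin{align*}
\Sigma^\infty_+\bB B(e,e,n)&\simeq\Sigma^\infty_+\bB\Br_n\vee\bigvee_{j\ge1}P^{2j+1}(e)\wedge\Sigma^\infty_+\bB\Br_{n-2j-1},\\
\Sigma^\infty_+\bB B(de,e,n)&\simeq\bigvee_{j\ge0}(S^{2j}\vee S^{2j+1})\wedge\Sigma^\infty_+\bB\Br_{n-2j-1}.
\end{align*}
\end{athm}

We do not determine the stable homotopy type for even $n$, nor the cup products.

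Our starting point is a cell decomposition of the kind used by Fuchs and Goryunov. The interpretation of such cell complexes through divided power and shuffle algebras is known: see \cite{Mar,ETW,Wei}, and \cite{Hoang} for the punctured plane. We add two ingredients. The first is a subcomplex that accounts for the branched covering defining $B(e,e,n)$ (Proposition \ref{prop:cells}). The second is a decomposition of the relevant complex over the two-dimensional ring $\bZ_{(p)}[\lambda]$ (Proposition \ref{prop:decomposition}). It is an integral refinement of the computations over fields in \cite{CM}.

\subsection*{Conventions}
Homology has integer coefficients unless stated otherwise. The groups $\Br_0$ and $\Br_1$ are trivial, and terms involving $\Br_j$ with $j<0$ are omitted. We write $A[j]$ for the group $A$ placed in cohomological degree $j$.

\section{Preliminaries and background}

\subsection{Complex braid groups and configuration spaces}
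Let $\Conf_n$ be the space of $n$-element subsets $\bz=\{z_1,\dots,z_n\}$ of $\bC$. As in \cite{BCCS} we put
\[
\Conf_n(e)=\Big\{(\bz,y)\in\Conf_n\times\bC\ \Big|\ y^e=\prod z_i\Big\},\qquad
\Conf_n^*(e)=\{(\bz,y)\in\Conf_n(e)\mid y\ne0\}.
\]
For $n\ge1$ these are the spaces of regular orbits of $G(e,e,n)$ and of $G(de,e,n)$, $d\ge2$. They are complex manifolds of dimension $n$, and they are classifying spaces for $B(e,e,n)$ and $B(de,e,n)$ \cite{Nak,BMR}. We write $X_n$ for either of them.

The stabilization $X_n\to X_{n+1}$ adds a point $z$ far out on the positive real axis and multiplies $y$ by $z^{1/e}$. The forgetful map $\pi\colon X_n\to\Conf_n$ has a homotopy section, obtained by moving configurations into the right half plane and taking principal roots. Both $\pi$ and the section commute with stabilization up to homotopy.

\subsection{Cellular cochains}
Let $E$ be the commutative ring with $\bZ$-basis $x_0=1,x_1,x_2,\dots$, where $x_j$ has \emph{weight} $j$, and with product $x_ix_j=\binom{i+j}{i}_{-1}x_{i+j}$. The Gaussian binomial at $-1$ is the signed count of $(i,j)$-shuffles. It is $0$ if $i$ and $j$ are odd, and $\binom{\lfloor i/2\rfloor+\lfloor j/2\rfloor}{\lfloor i/2\rfloor}$ otherwise. Therefore
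\[
E=\bZ[x]/(x^2)\otimes\Gamma,
\]
where $x=x_1$ and $\Gamma$ is the divided power algebra with basis $w^{(a)}=x_{2a}$.

\begin{definition}
Let $O=\bZ[t]/(t^e-1)$ and $\lambda=1-t^2$. We let $M^*=\bigoplus_{k\ge0}O\mu_k$, with $\mu_k$ of weight $k$, be the $E$-module given by
\begin{equation}\label{eq:action}
\mu_kx_j=\binom{k+j}{k}_{-1}\prod_{i=0}^{j-1}\big(1-(-1)^it\big)\,\mu_{k+j}.
\end{equation}
Thus $x$ maps $\mu_{2a}$ to $(1-t)\mu_{2a+1}$ and kills $\mu_{2a+1}$, while $w^{(b)}$ maps $\mu_{2a+\epsilon}$ to $\binom{a+b}{a}\lambda^b\mu_{2a+2b+\epsilon}$ for $\epsilon=0,1$. We let $M\subseteq M^*$ be the submodule
\[
M=O\mu_0\oplus\bigoplus_{k\ge1}(1-t)O\mu_k.
\]
\end{definition}

For a weight graded $E$-module $U$, let $C_n(U)$ be the weight $n$ part of the tensor product of $U$ with a graded free resolution of $\bZ$ over $E$. We regard it as a cochain complex, placing resolution degree $\ell$ in degree $n-\ell$. The class in $\mathrm{Ext}^1_E(\bZ,\bZ)$ dual to $x$ gives a map $C_{n+1}(U)\to C_n(U)$. Up to homotopy, neither the complex nor the map depends on the resolution.

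\begin{proposition}\label{prop:cells}
For $n\ge1$ the complexes $C_n(M^*)$, $C_n(M)$ and $C_n(\bZ)$ are quasi-isomorphic to the cochains of $\Conf_n^*(e)$, $\Conf_n(e)$ and $\Conf_n$, respectively. Up to sign, the maps $C_{n+1}\to C_n$ correspond to stabilization.
\end{proposition}

\begin{proof}
By Poincar\'e duality we may compute Borel--Moore homology. Write a point of $\bC\setminus\bR_{\le0}$ as $(a+\mathrm ib)^2$ with $a>0$, and a point of $\bR_{<0}$ as $-b^2$ with $b>0$. Consider the configurations in $\bC^*$ with $k\ge0$ points on the ray $\bR_{<0}$, and with $j_1,\dots,j_\ell\ge1$ points on parabolas $a=a_1,\dots,a=a_\ell$, where $a_1<\dots<a_\ell$. They form a cell of dimension $n+\ell$. We orient it by $a_1,\dots,a_\ell$, followed by the coordinates $b$ on the ray and then on each parabola in turn, each group in increasing order.

Denote by $\mu_k[x_{j_1}|\cdots|x_{j_\ell}]$ the lift of this cell on which $y=\prod z_i^{1/e}$, with $\arg z_i\in(-\pi,\pi]$. The other lifts are obtained from it by the deck transformation $t\colon y\mapsto\exp(-2\pi\mathrm i/e)y$.

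In $\Conf_n^*(e)$ there are two kinds of faces of codimension one. When two adjacent parabolas merge, the signed count of shuffles gives the product in $E$. When $a_1\to0$, suppose that $i$ of the $j=j_1$ points on the first parabola have $b<0$. Replacing their coordinates by $|b|$ and reversing their order contributes $(-1)^i(-1)^{\binom i2}$. Their arguments tend to $-\pi$, which contributes $t^i$. Finally three groups of points, of sizes $k$, $i$ and $j-i$, are shuffled on the ray. The total coefficient is
\[
\binom{k+j}{k}_{-1}\sum_{i=0}^j\binom ji_{-1}(-1)^{\binom i2}(-t)^i,
\]
which is the one in \eqref{eq:action}, by the $q$-binomial theorem. The faces of $\{0<a_1<\dots<a_\ell\}$ have alternating signs. So, up to a global sign, the cellular complex is the weight $n$ part of the normalized bar complex of $E$ with coefficients in $M^*$. This is $C_n(M^*)$.

The space $\Conf_n(e)$ has further cells, spanning a subcomplex $Z$, in which one point is at the origin. They are in bijection with the symbols $(k;j_1,\dots,j_\ell)$ with $k\ge1$, by letting the innermost point on the ray reach $0$. For dimension reasons this is the only way in which a cell of $\Conf_n^*(e)$ has a face of codimension one in $Z$. The incidence number is $\pm1$, and it is the same for the $e$ lifts. Hence the component $\theta\colon C_n(M^*)\to Z$ of the boundary is surjective, with kernel $C_n(M)$. It follows that $C_n(M)$ is a subcomplex of the cellular complex of $\Conf_n(e)$, and that the quotient is the cone of an isomorphism. For $e=1$ we have $M=\bZ$, which gives the statement for $\Conf_n$.

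The cells of $X_{n+1}$ with $\ell\ge1$ and $j_\ell=1$ form an open subset homeomorphic to $X_n\times\bR^2$, whose inclusion is the stabilization up to homotopy. Restriction to it deletes the last letter of a bar symbol if this letter is $x$, and gives zero otherwise. This operation represents the class dual to $x$.
\end{proof}

\section{Decomposing the cochain complexes}

\subsection{Reduction to the divided power algebra}
Let $P$ be a graded free resolution of $\bZ$ over $\Gamma$. For a $\Gamma$-module $U$ we denote by $T_n(U)$ the weight $n$ part of $U\otimes_\Gamma P$, graded as a cochain complex in the same way as $C_n$. Each of the modules $U=\bZ,M,M^*$ is the sum of its even and odd weight parts, which are $\Gamma$-modules, and $U^\odd x=0$. Let $Q_l(U)$ be the total complex of $x\colon T_{2l}(U^\ev)\to T_{2l+1}(U^\odd)$.

\begin{lemma}\label{lem:split}
For these modules we have
\[
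C_n(U)\simeq\bigoplus_{0\le2l<n}Q_l(U)\ \oplus\ T_n(U^\ev).
\]
The map $C_{n+1}(U)\to C_n(U)$ is the identity on $Q_l(U)$ for $2l<n$. For odd $n$ it kills $T_{n+1}(U^\ev)$. For even $n$ it maps $Q_{n/2}(U)$ onto $T_n(U^\ev)$, with kernel $T_{n+1}(U^\odd)$.
\end{lemma}

\begin{proof}
Tensor $P$ with the resolution of $\bZ$ over $\bZ[x]/(x^2)$ that has generators $\xi_j$ and differential $\partial\xi_j=x\xi_{j-1}$. Here $\xi_j$ has weight $j$ and resolution degree $j$, hence cochain degree $0$. The terms $U^\ev\xi_0$ form a summand, and so do the terms $U^\ev\xi_j\oplus U^\odd\xi_{j-1}$ for each $j\ge1$. The class dual to $x$ acts by $\xi_j\mapsto\xi_{j-1}$ and $\xi_0\mapsto0$.
\end{proof}

In particular $Q_l(\bZ)=T_{2l}(\bZ)$ and
\begin{equation}\label{eq:braid}
C_n(\bZ)\simeq\bigoplus_{0\le2l\le n}T_{2l}(\bZ).
\end{equation}

\begin{lemma}\label{lem:Q}
There are quasi-isomorphisms
\begin{align*}
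Q_l(M)&\simeq T_{2l}(\bZ)\oplus\bigoplus_{j=1}^l(\bZ/e)[2j+1]\otimes T_{2l-2j}(\bZ),\\
Q_l(M^*)&\simeq\bigoplus_{j=0}^l\big(\bZ[2j]\oplus\bZ[2j+1]\big)\otimes T_{2l-2j}(\bZ).
\end{align*}
\end{lemma}

\begin{proof}
It suffices to identify the two-term complexes of $\Gamma$-modules $x\colon U^\ev\to U^\odd$ up to quasi-isomorphism.

Let $[e]=1+t+\dots+t^{e-1}$. The element $[e]\mu_0$ spans a trivial submodule of $M$. It is a direct summand, a retraction being the coefficient of $t^0\mu_0$. On the quotient, $x$ is the isomorphism $O/([e])\to(1-t)O$ in weight $0$. In weight $2j>0$ it is multiplication by $1-t$ on $(1-t)O\cong\bZ[t]/([e])$, which is injective with cokernel $\bZ/e$. Since $\lambda$ kills these cokernels, $\Gamma$ acts trivially on their sum. This gives the first formula.

For $M^*$, let $D$ be the two-term complex defined by the same formulas over $\bZ[t]$ in place of $O$. It is free over $\bZ[t]$, so the complex for $M^*$ is quasi-isomorphic to the cone of $t^e-1$ on $D$. The differential of $D$ is injective. Its cokernel is $\bigoplus_{j\ge0}\bZ\mu_{2j+1}$, on which both $t$ and $\Gamma$ act trivially. We thus obtain the cone of the zero map on this cokernel.
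\end{proof}

\begin{definition}\label{def:VW}
Regard $\lambda$ as an indeterminate. Let $L=\bigoplus_{a\ge0}\bZ[\lambda]v^{(a)}$, with $v^{(a)}$ of weight $2a$, be the $\Gamma$-module given by $v^{(a)}w^{(b)}=\binom{a+b}a\lambda^bv^{(a+b)}$. Let $\widehat L=L+\bZ[\lambda]\,\lambda^{-1}v^{(0)}$, a submodule of $L[\lambda^{-1}]$. Put
\[
\omega_f=1-(1-\lambda)^f,\qquad S_f=\bZ[\lambda]/(\omega_f),\qquad \bar S_f=\bZ[\lambda]/(\omega_f/\lambda).
\]
We define $W$ and $V$ as the homology of the $\bZ$-linear duals of the cochain complexes $T_n(L\otimes_{\bZ[\lambda]}S_f)$ and $T_n(\widehat L\otimes_{\bZ[\lambda]}\bar S_f)$, respectively. Both complexes vanish for odd $n$.
\end{definition}

\begin{lemma}\label{lem:even}
As $\Gamma$-modules,
\[
(M^*)^\ev\cong(L\otimes S_f)^{\oplus g},\qquad
M^\ev\cong\bZ\oplus(\widehat L\otimes\bar S_f)\oplus(L\otimes S_f)^{\oplus(g-1)}.
\]
\end{lemma}

\begin{proof}
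The subring of $O$ generated by $t^2=1-\lambda$ is $S_f$. For odd $e$ we have $O=S_f$ and $(1-t)O=\lambda S_f$. For even $e$ we have
\[
O=S_f\oplus S_f(1-t),\qquad(1-t)O=\lambda S_f\oplus S_f(1-t).
\]
This gives the first formula. It also gives the second, with $S_f\mu_0\oplus\bigoplus_{a\ge1}\lambda S_f\mu_{2a}$ in place of the first two summands. As in the previous proof, $(\omega_f/\lambda)\mu_0$ spans a trivial direct summand of this module. The quotient is identified with $\widehat L\otimes\bar S_f$ by $\lambda^{-1}v^{(0)}\mapsto\mu_0$ and $v^{(a)}\mapsto\lambda\mu_{2a}$ for $a\ge1$.
\end{proof}

\subsection{Staircases and squares}
We now localize at a prime $p$ and put $R=\bZ_{(p)}[\lambda]$. We call half the weight the \emph{size}.

Define $w_0=w^{(1)}$ and $w_{i+1}=w_i^p/p$. If $a=\sum a_ip^i$ with $0\le a_i<p$, then $\prod w_i^{a_i}$ is a unit multiple of $w^{(a)}$, by Legendre's formula. Define $v_i$ in the same way in the divided power algebra $L$, and write $v_{[a]}=\prod v_i^{a_i}$. Following Tate \cite{Tate}, we take for $P$ the differential graded algebra obtained from $\Gamma$ by adjoining exterior variables $\sigma_i$, $i\ge0$, and divided power variables $\phi_i$, $i\ge1$. Both have size $p^i$, their resolution degrees are $1$ and $2$, and
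\[
\partial\sigma_i=w_i,\qquad\partial\phi_{i+1}^{(b)}=(w_i^{p-1}\sigma_i-p\sigma_{i+1})\phi_{i+1}^{(b-1)}.
\]
Modulo $p$ this is the tensor product of the periodic resolutions of $\bF_p$ over the rings $\bF_p[w_i]/(w_i^p)$. It is finitely generated and free over $\bZ_{(p)}$ in each weight, so it is a resolution.

The complex $K=L\otimes_\Gamma P$ is free over $R$ on the \emph{monomials} $\prod_{i\ge0}v_i^{a_i}\sigma_i^{\epsilon_i}\phi_{i+1}^{(b_i)}$, with $0\le a_i<p$ and $\epsilon_i\in\{0,1\}$. Writing $N_i=p^{i+1}-p^i$, we have
\begin{equation}\label{eq:K}
\partial\sigma_i=\lambda^{p^i}v_i,\qquad
\partial\phi_{i+1}^{(b)}=(\lambda^{N_i}v_i^{p-1}\sigma_i-p\sigma_{i+1})\phi_{i+1}^{(b-1)}.
\end{equation}
The differential preserves the grading by \emph{height}, in which $v_i$ has height $p^i$, $\lambda$ has height $-1$, and the $\sigma_i$ and $\phi_i$ have height $0$. We denote by $K_m$ the part of size $m$.

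Let $m\ge1$ and $k=\ord_pm$. The \emph{staircase} is the subcomplex of $K_m$ spanned by $v_{[m]}$, by $\bar\sigma_i=v_{[m-p^i]}\sigma_i$ for $0\le i\le k$, and by $\bar\phi_i=v_{[m-p^i]}\phi_i$ for $1\le i\le k$. Its differential is
\begin{equation}\label{eq:stair}
\partial\bar\phi_i=\lambda^{N_{i-1}}\bar\sigma_{i-1}-p\bar\sigma_i,\qquad
\partial\bar\sigma_i=p^{k-i}\lambda^{p^i}v_{[m]}.
\end{equation}
A \emph{square of exponent $N$} is a copy of the Koszul complex of $(p,\lambda^N)$ over $R$.

\begin{definition}
Let $i\ge0$, and consider monomials in the $v_j,\sigma_j,\phi_j$ with $j>i$. Such a monomial $u$ is \emph{$i$-admissible} if some $\sigma_j$ or $\phi_j$ occurs in it, and $\sigma_j$ does not occur for the least such $j$. We write $\phi_{i+1}*u$ for the monomial obtained by raising the divided power exponent of $\phi_{i+1}$ by one. The \emph{leading monomials} $\eta$, their exponents $N$ and their partners $\eta^\flat$ are the following, for $i\ge0$ and $u$ $i$-admissible:
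\[
\begin{array}{llll}
\text{(I)}&\eta=v_i^a\sigma_iu\quad(0\le a\le p-2),&N=p^i,&\eta^\flat=v_i^{a+1}u;\\[3pt]
\text{(II)}&\eta=\phi_{i+1}*u,&N=N_i,&\eta^\flat=v_i^{p-1}\sigma_iu.
\end{array}
\]
\end{definition}

\begin{proposition}\label{prop:decomposition}
For $m\ge1$, the height graded complex $K_m$ is the direct sum of the staircase and of one square for each leading monomial $\eta$ of size $m$. This square has exponent $N$, and $\eta$ is its generator of highest resolution degree.
\end{proposition}

\begin{proof}
Modulo $\lambda$ we have $\partial=p\beta$, where $\beta$ is the derivation that kills the $v_j$ and $\sigma_j$ and satisfies $\beta\phi_j^{(b)}=-\sigma_j\phi_j^{(b-1)}$.

We first construct the squares. Modulo $(p,\lambda^{p^{i+1}})$, the differential kills $\sigma_j$ for $j>i$ and $\phi_j^{(b)}$ for $j>i+1$. Using also $\sigma_i^2=0$ in case (I), we find
\[
\partial\eta\equiv\lambda^N\eta^\flat\pmod{(p,\lambda^{p^{i+1}})}.
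\]
Since $N<p^{i+1}$, we can write $\partial\eta=p\eta_1+\lambda^N\eta_2$ with $\eta_1,\eta_2$ homogeneous and $\eta_2\equiv\eta^\flat\pmod\lambda$. We have $p\,\partial\eta_1+\lambda^N\partial\eta_2=0$, and $K$ is free over $R$. Hence there is a cycle $\eta_3$ with
\[
\partial\eta_2=p\eta_3,\qquad\partial\eta_1=-\lambda^N\eta_3.
\]
This defines a homogeneous map from a square to $K_m$. Modulo $\lambda$, the elements $\eta,\eta_1,\eta_2,\eta_3$ are $\eta,\beta\eta,\eta^\flat,\beta\eta^\flat$. By the graded Nakayama lemma, it remains to show that these, together with the generators of the staircase, form a basis of $K_m/(p,\lambda)$.

Let $A_i$ be the $\bF_p$-span of the monomials in the $v_j,\sigma_j,\phi_j$ with $j>i$. We claim that $A_i$ has a basis consisting of
\begin{equation}\label{eq:basis}
\text{the monomials in the }v_j\text{ alone, and the elements }u,\ \beta u\text{ for }u\ i\text{-admissible.}
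\end{equation}
Indeed, write $u=\phi_j^{(b)}u'$ with $b\ge1$, where $j$ is the least index as in the definition and $u'$ is free of $\phi_j$. Then $\beta u$ is $-\sigma_j\phi_j^{(b-1)}u'$ plus a combination of $i$-admissible monomials. The monomials $\sigma_j\phi_j^{(b-1)}u'$ are exactly those that are neither admissible nor monomials in the $v$'s alone. This proves the claim.

Define the \emph{level} of a monomial different from $1$ as the least $i$ such that $v_i$, $\sigma_i$ or $\phi_{i+1}$ occurs in it. Every monomial of level $i$ is obtained, in a unique way, from a monomial $\alpha\in A_i$ by one of the $2p$ operations
\[
\alpha\mapsto v_i^a\sigma_i\alpha\quad(0\le a\le p-1),\qquad
\alpha\mapsto v_i^a\alpha\quad(1\le a\le p-1),\qquad
\alpha\mapsto\phi_{i+1}*\alpha.
\]
The first two kinds commute with $\beta$ up to sign. The last one commutes with $\beta$ except when $\alpha$ is free of $\phi_{i+1}$. In that case the error is $-\sigma_{i+1}\alpha$, which is zero or has level $i+1$.

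Apply the $2p$ operations to the basis \eqref{eq:basis}. Up to sign and modulo higher levels, the elements $u$ and $\beta u$ give exactly the elements $\eta,\beta\eta,\eta^\flat,\beta\eta^\flat$ with index $i$. The monomials in the $v_j$ give, in size $m$, the elements $\bar\sigma_i$ and $\bar\phi_{i+1}$ if $i<k$, the elements $\bar\sigma_k$ and $v_{[m]}$ if $i=k$, and nothing if $i>k$. So our elements give a basis of each graded piece of the finite filtration by level.
\end{proof}

\begin{remark}\label{rem:hat}
The complex $\widehat K=\widehat L\otimes_\Gamma P$ is $K+\lambda^{-1}K_{(0)}$, where $K_{(0)}$ is the part of height $0$. Hence a homogeneous $R$-basis of $K$ gives one of $\widehat K$, by dividing its elements of height $0$ by $\lambda$. So $\widehat K_m$ decomposes in the same way, with two changes.
\begin{itemize}
\item If $\eta$ has height $0$, its square has exponent $N-1$.
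\item If $m=p^k$, then in \eqref{eq:stair} the exponents of $\lambda$ in $\partial\bar\phi_k$ and $\partial\bar\sigma_k$ drop by one. We call this the \emph{shortened} staircase.
\end{itemize}
\end{remark}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Substitute Lemmas \ref{lem:Q} and \ref{lem:even} into Lemma \ref{lem:split}, and sum over $l$ using \eqref{eq:braid}. We obtain
\begin{align*}
C_n(M)&\simeq C_n(\bZ)\oplus\bigoplus_{j\ge1}(\bZ/e)[2j+1]\otimes C_{n-2j-1}(\bZ)\oplus T_n(\widehat L\otimes\bar S_f)\oplus T_n(L\otimes S_f)^{\oplus(g-1)},\\
C_n(M^*)&\simeq\bigoplus_{j\ge0}\big(\bZ[2j]\oplus\bZ[2j+1]\big)\otimes C_{n-2j-1}(\bZ)\oplus T_n(L\otimes S_f)^{\oplus g}.
\end{align*}
Now apply Proposition \ref{prop:cells} and dualize. The derived dual of $(\bZ/e)[2j+1]$ is $\bZ/e$ in homological degree $2j$.
\end{proof}

Before proving Theorem \ref{thm:2} we compute the homology of the staircases. We keep the notation $k,r,c,\delta$ of that theorem, and we write $\omega=\omega_{p^r}$.

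\begin{lemma}\label{lem:stair}
Let $\mathcal H_0,\mathcal H_1,\mathcal H_2$ be the homology groups, in resolution degree, of the complex specified below. In both cases $\mathcal H_2=0$.
\begin{enumerate}
\item For the staircase of $K_m$ tensored with $R/(\omega)$, we have $\mathcal H_0\cong\bZ_{(p)}\oplus W'_{n-1}$ and $\mathcal H_1\cong\bZ_{(p)}\oplus W'_{n-2}$.
\item For $m\ge2$ and the staircase of $\widehat K_m$ tensored with $R/(\omega/\lambda)$, we have $\mathcal H_0\cong V'_{n-1}$ and $\mathcal H_1\cong V'_{n-2}$.
\end{enumerate}
Here $W'$ and $V'$ are the groups displayed in Theorem \ref{thm:2}.
\end{lemma}

\begin{proof}
Let $\Phi$ be $\omega$ in case (1) and $\omega/\lambda$ in case (2), and put $S=R/(\Phi)$. This ring is free over $\bZ_{(p)}$ of rank $\nu=p^r$ or $\nu=p^r-1$, and $S/p=\bF_p[\lambda]/(\lambda^\nu)$. In case (2) we may assume $r\ge1$, since otherwise both sides vanish.

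The staircase is a free resolution of $R/I_k$, where
\[
I_k=(p^k\lambda,\ p^{k-1}\lambda^p,\ \dots,\ \lambda^{p^k}).
\]
Indeed, in a cycle of degree $1$ the coefficient of $\bar\sigma_k$ is divisible by $p$. It can therefore be removed by a boundary, and we conclude by induction on $k$. Injectivity in degree $2$ is clear. In the same way the shortened staircase resolves $R/(I_k,\lambda^{p^k-1})$. Let $I$ be the relevant ideal. Then $\mathcal H_2=0$, and $\mathcal H_0$ and $\mathcal H_1$ are the cokernel and kernel of $\Phi$ on $R/I$.

\emph{The case $k\le r$.} The group $R/I_k$ is the direct sum of $\bZ_{(p)}\cdot1$ and of the cyclic groups generated by $\lambda^a$ for $1\le a<p^k$. The order of $\lambda^a$ is $p^{k-j}$ for $p^j\le a<p^{j+1}$. So the torsion subgroup $\lambda R/I$ is $\Theta(k,k)$ in case (1), and $\Theta(k,k)-\delta Z_1$ in case (2).

Since $\ord_p\binom{p^r}a=r-\ord_pa$, every term of $\omega$ lies in $I_k$. This proves (1). In case (2) it shows that $\Phi$ kills the torsion subgroup. As $\Phi\equiv p^r\pmod\lambda$, the kernel $\mathcal H_1$ is exactly this subgroup. Moreover, $\mathcal H_0$ is the quotient of $R/I$ by the cyclic submodule over $\bZ_{(p)}$ generated by
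\[
\Phi=\sum_{a\ge1}\binom{p^r}a(-\lambda)^{a-1}.
\]
The terms in which $a$ is not a power of $p$ lie in $I_k$. If $k<r$, so do those with $a=p^j>1$. Then $\Phi=p^r$ in $R/I$, and $\mathcal H_0=Z_r+\Theta(k,k)-\delta Z_1$.

If $k=r$, then $\Phi=p^k+\vartheta$ in $R/I$, where $\vartheta=\sum_{j=1}^k\varepsilon_jp^{k-j}\lambda^{p^j-1}$ for certain units $\varepsilon_j$. Each term has order $p$ in $R/I_k$. There are three subcases.
\begin{itemize}
\item If $\delta=0$, then $\vartheta$ can replace the generator $\lambda^{p^k-1}$. We have $(\bZ_{(p)}\oplus Z_1)/(p^k,1)\cong Z_{k+1}$, so $\mathcal H_0=\Theta(k,k)+Z_{k+1}-Z_1$.
\item If $\delta=1$ and $k\ge2$, the term $j=k$ vanishes. Then $\vartheta=p\vartheta'$, where $\vartheta'$ has order $p^2$ and can replace the generator $\lambda^{p^{k-1}-1}$. We have $(\bZ_{(p)}\oplus Z_2)/(p^k,p)\cong Z_{k+1}+Z_1$, so $\mathcal H_0=\Theta(k,k)+Z_{k+1}-Z_2$.
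\item If $\delta=1$ and $k=1$, then $\vartheta=0$ and $\mathcal H_0=\Theta(1,1)$. This is again $\Theta(k,k)+Z_{k+1}-Z_2$.
\end{itemize}

\emph{The case $k>r$.} For $i>r$, the coefficient of $\bar\sigma_{i-1}$ in $\partial\bar\phi_i$ is a power of $\lambda$ with exponent at least $\nu$. This holds for the shortened staircase too, which occurs only when $\nu=p^r-1$. So this coefficient is $pc_i$ for some $c_i\in S$. Replace $\bar\sigma_i$ by $\bar\sigma_i-c_i\bar\sigma_{i-1}$ for all $i>r$. The new generators are cycles, since $p$ times each of them is a boundary and $S$ is torsion free.

The complex now splits. It is the sum of $k-r$ copies of $S\xrightarrow{p}S$ in degrees $2$ and $1$, and of the unshortened staircase for $k=r$ with its last differential multiplied by $p^{k-r}$. Hence $\mathcal H_1$ is the group found for $k=r$ and $\delta=0$, plus $\nu(k-r)Z_1$. Also $\mathcal H_0=S/p^{k-r}I_rS$. By the previous case, $S/I_rS$ has exactly $\nu$ nonzero cyclic summands, and $\nu$ is the rank of $S$. So $\mathcal H_0$ is obtained by multiplying the order of each finite summand by $p^{k-r}$. This gives the stated formulas.
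\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We work over $\bZ_{(p)}$. We have $\omega_f=\omega\psi$, where $\psi\equiv f/p^r\pmod\omega$. Hence $S_f=R/(\omega)\times R/(\psi)$ and $\bar S_f=R/(\omega/\lambda)\times R/(\psi)$, and $\lambda$ is invertible in $R/(\psi)$. Staircases and squares become contractible when $\lambda$ is inverted. So we must compute the cohomology of $K_m\otimes R/(\omega)$ and of $\widehat K_m\otimes R/(\omega/\lambda)$. For this we use Proposition \ref{prop:decomposition} and Remark \ref{rem:hat}.

The group $\mathcal H_\ell$ of Lemma \ref{lem:stair} lies in cochain degree $n-\ell$. After dualizing, its free part lies in degree $n-\ell$ and its torsion in degree $n-\ell-1$. This accounts for the ranks and for $W'$ and $V'$. For $m=1$ there are no squares and the shortened staircase is contractible, so $V=0$.

With $S$ and $\nu$ as in the previous proof, a square of exponent $N$ tensored with $S$ is quasi-isomorphic to multiplication by $\lambda^N$ on $\bF_p[\lambda]/(\lambda^\nu)$. Its kernel and cokernel have dimension $\min(N,\nu)$. If $\eta$ has cochain degree $D$, they lie in cochain degrees $D+1$ and $D+2$, so they contribute to homology in degrees $D$ and $D+1$. Thus a leading monomial of exponent $N$ and height $h$ contributes $\kappa(N,h)(1+q)q^D$ to the Poincar\'e polynomial.

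It remains to count leading monomials. The cochain degrees of $v_j$, $\sigma_j$ and $\phi_j$ are $2p^j$, $2p^j-1$ and $2p^j-2$. Write an $i$-admissible monomial as $u=v_{[b]}u_0$, where $p^{i+1}\mid b$ and $u_0$ is free of the $v$'s. By \eqref{eq:basis}, the generating series of the $u_0$ by degree and size is $(\Psi_i-1)/(1+q)$.

In case (I), the integer $l=(a+1)p^i+b$ runs once over all positive integers with $\ord_pl=i$. The factor $v_i^a\sigma_iv_{[b]}$ has size $l$, degree $2l-1$ and height $l-p^i$. In case (II), the integer $l=p^{i+1}+b$ runs once over all positive integers with $\ord_pl>i$. Passing from $u_0$ to $\eta$ adds size $l$, degree $2l-2$ and height $l-p^{i+1}$. Summing the contributions gives $\Pi_\kappa$.
\end{proof}

\begin{remark}\label{rem:CS}
The introduction of the arXiv version of \cite{CS} states that $H_*(B(e,e,n),\Br_n)$ has no element of order $p^j\nmid e$ when $n$ or $e$ is odd. For odd $n$ this agrees with Theorem \ref{thm:1}. For even $n$ it fails, as can be checked independently of our decomposition. The top differential of the Salvetti complex in \cite{CM} gives
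\[
H^{18}(\Conf^*_{18}(3))=\bZ[t]\big/\big(t^3-1,\ \tbinom9j\lambda^j\ (1\le j\le9)\big)=\bZ[t]/(t^3-1,\,9\lambda)\cong\bZ\oplus(\bZ/9)^2.
\]
In the Gysin sequence of the divisor $y=0$ in $\Conf_{18}(3)$, the next term is $H^{17}(\Conf^*_{17}(1))\cong\bZ$. Hence $(\bZ/9)^2$ lies in the image of $H^{18}(B(3,3,18))$, a group which is finite by \cite{Leh}. On the other hand $H^{18}(\Br_{18})=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:3}]
For odd $n$ and $n'\ge n$, Lemma \ref{lem:split} shows that $C_{n'}\to C_n$ is the projection onto the summands $Q_l$ with $2l<n$. This proves (1).

Now take for $P$ the normalized bar resolution. Then $T_a(U)$ vanishes in degrees less than $a/2$. By Lemma \ref{lem:split} we get $H_i(X_{n+1},X_n)=0$ for $2i\le n$. So $H_i(X_n)\to H_i(X_\infty)$ is surjective for $n\ge2i$. By (1) it is bijective for $n=2i+1$, and hence for all $n\ge2i+1$.

Let $U$ be a $\Gamma$-module in even weights which is free of finite rank over $\bZ$ in each weight, and write $w=w^{(1)}$. The lowest term of $T_{2i}(U)$ is $U_0[w|\cdots|w]$, in degree $i$. Since $w^2=2w^{(2)}$, the homology in degree $i$ of the dual complex is
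\[
\operatorname{coker}\big(w^\vee\colon U_2^\vee\to U_0^\vee\big)\otimes J_i,\qquad\text{where }J_1=\bZ\text{ and }J_i=\bZ/2\text{ for }i\ge2.
\]
The cokernel is $\bZ$ for $U=\bZ$ and for $U=L\otimes S_f$, and it is $0$ for $U=\widehat L\otimes\bar S_f$.

By \eqref{eq:braid}, the map $H_i(\Br_{2i-1})\to H_i(\Br_{2i})=H_i(\Br_\infty)$ therefore has cokernel $J_i\ne0$. Since $\pi\colon X_\infty\to\Conf_\infty$ is surjective on homology, $H_i(X_n)\to H_i(X_\infty)$ is not surjective for $n<2i$. This proves (2).

Finally, compare $n=2i$ with $n=2i+1$ in Theorem \ref{thm:1}, in degree $i$. For $n=2i$ we have $V_i=0$ and $W_i=J_i$. When we pass to $2i+1$, the complex $C_{n-2j-1}(\bZ)$ gains the summand $T_{2i-2j}(\bZ)$, which after shifting by $2j$ contributes only in degrees at least $i+j$. In degree $i$ this adds nothing in the first family, and one copy of $J_i$ in the second. So in both families
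\[
H_i(X_{2i})\cong H_i(X_{2i+1})\oplus J_i^{\oplus(g-1)}.
\]
A surjection of finitely generated abelian groups is bijective if and only if the two groups are isomorphic. This proves (3).
\end{proof}

\section{The scanning map}\label{sec:scan}

We first recall what we need from \cite{BCCS}. Put $\A=\coprod_n\Conf_n$, $\D(e)=\coprod_n\Conf_n(e)$ and $\D^*(e)=\coprod_n\Conf_n^*(e)$, and let $\M$ be either of the last two. In the strict Moore models of \cite[Section 3]{BCCS}, $\A$ is a topological monoid and $\M$ is a right $\A$-module. An element of $\A$ acts on $(\bz,y)$ by adding a set $\mathbf u$ of points in the open right half plane, and by multiplying $y$ by $\exp\big(\frac1e\sum_{u\in\mathbf u}\log u\big)$. The following is shown in \cite[Theorems 2 and 3 and their proofs]{BCCS}.
\begin{enumerate}
\item[(a)] The forgetful map to $\A$ and the canonical map to the bar construction induce an equivalence $\bZ\times X_\infty^+\simeq\Omega^2S^2\times\bB(\M,\A,*)$. The first component is given by Segal's map \cite{Seg}.
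\item[(b)] There exist equivalences $\bB(\D(e),\A,*)\simeq\fib(S^3\xrightarrow{e}S^3)$ and $\bB(\D^*(e),\A,*)\simeq\Omega S^2\langle e\rangle$.
\end{enumerate}

Identify $\bC^2$ with the ring $\bJ=\bC[\epsilon]/(\epsilon^2)$. Let $F$ be the space of pairs $(y,\gamma)$, where $y\in\bC$ and $\gamma\colon[0,1]\to\bJ\setminus\{0\}$ is a path with
\[
\gamma(0)\in1+\bC\epsilon,\qquad\gamma(1)\in y^e+\bC\epsilon.
\]
Let $F^*\subset F$ be the subspace where $y\ne0$. Then $F$ is the homotopy fiber of the self map $(w_1,w_2)\mapsto(w_1^e,w_2)$ of $\bC^2\setminus\{0\}$, and $F^*$ is the homotopy fiber of its restriction to $\bC^*\times\bC$. The scanning map of \cite{BCCS} is
\[
s\colon\D(e)\to F,\qquad s(\bz,y)=\Big(y,\ r\mapsto\prod_i(1-r+rz_i+\epsilon)\Big),
\]
and it restricts to the scanning map $\D^*(e)\to F^*$.

The restricted map on $\bC^*\times\bC$ is nullhomotopic, so $F^*\simeq S^1\times\Omega S^3\simeq\Omega S^2\langle e\rangle$. Writing $F_1^*$ for the case $e=1$, the covering $F^*\to F_1^*$ is the product of the degree $e$ map of $S^1$ with the identity. By the Wang sequence of $\Omega S^3\to F\to S^3$, the module $H_*(F)$ is the quotient of $H_*(\Omega S^3)=\bZ[\iota]$ by the ideal $(e\iota)$, where $\iota$ has degree $2$. In particular $H_*(F^*)\to H_*(F)$ is surjective.

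\begin{lemma}\label{lem:torus}
For $j\ge0$ and $n=2j+1$, the map $s_*\colon H_i(\Conf_n^*(e))\to H_i(F^*)$ is surjective for $i=2j$ and $i=2j+1$.
\end{lemma}

\begin{proof}
Send $\gamma=\gamma_1+\gamma_2\epsilon$ to $\gamma_2/\gamma_1$. This maps $F_1^*$ to the space of paths in $\bC P^1$ with both ends in $\bC$, which is equivalent to $\Omega S^2$. The map is a fibration with contractible fibers, namely spaces of paths in $\bC^*$ starting at $1$. It takes $s(\bz)$ to the path
\[
r\mapsto\sum_{a=1}^n\frac1{1-r+rz_a}.
\]

Restrict to the torus $\mathbb T\subset\Conf_n^*(1)$ given by $|z_a|=a$ for $1\le a\le n$. The $a$-th summand is infinite only for $z_a=-a$ and $r=1/(a+1)$, and there it meets $\infty$ transversely. Choose cutoff functions $\chi_a(r)$, equal to $1$ near $1/(a+1)$ and supported in disjoint subintervals of $(0,1)$. Multiply the $a$-th summand by $1-\tau+\tau\chi_a$, for $\tau\in[0,1]$. This is a homotopy to the loop product of $n$ maps $S^1\to\Omega S^2$, and each of these represents a generator of $H_1$. By the Bott--Samelson theorem, $s_*[\mathbb T]$ generates $H_n(F_1^*)$.

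Let $\widetilde{\mathbb T}$ be the preimage of $\mathbb T$ in $\Conf_n^*(e)$. Its fundamental class maps to $e[\mathbb T]$. Since $n$ is odd, $H_n(F^*)\to H_n(F_1^*)$ is multiplication by $e$ on $\bZ$. Hence $s_*[\widetilde{\mathbb T}]$ generates $H_n(F^*)$. Capping $[\widetilde{\mathbb T}]$ with the pullback of a generator of $H^1(F^*)$ gives a class that maps to a generator of $H_{n-1}(F^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Let $\mathcal V$ be the vector space of paths $\rho=\rho_1+\rho_2\epsilon\colon[0,1]\to\bJ$ with $\rho_1(0)=0$. Its additive group acts on $F$ and on $F^*$ by
\[
(y,\gamma)\cdot\rho=\big(y\exp(\rho_1(1)/e),\ \gamma\exp\rho\big).
\]
For a finite set $\mathbf u$ in the open right half plane, the principal logarithm defines an element
\[
\rho(\mathbf u)=\Big(r\mapsto\sum_{u\in\mathbf u}\log(1-r+ru+\epsilon)\Big)\in\mathcal V,
\]
which is additive under disjoint unions. If $\alpha\in\A$ acts on $\xi\in\M$ by adding $\mathbf u$, then
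\begin{equation}\label{eq:equivariance}
s(\xi\alpha)=s(\xi)\cdot\rho(\mathbf u).
\end{equation}

Consider a simplex $(\xi,\alpha_1,\dots,\alpha_l)$ of the bar construction, with barycentric coordinates $\theta_0,\dots,\theta_l$. Let $\mathbf u_a$ be the set added to $\xi$ by $\alpha_1\cdots\alpha_a$, so that $\mathbf u_0=\emptyset$, and define
\[
\bar s=s(\xi)\cdot\sum_{a=0}^l\theta_a\,\rho(\mathbf u_a).
\]
This is compatible with the face $\theta_0=0$ by \eqref{eq:equivariance} and additivity, and evidently with the other faces and the degeneracies. So $\bar s$ extends $s$ over $\bB(\M,\A,*)$.

By Lemma \ref{lem:torus} and the surjectivity of $H_*(F^*)\to H_*(F)$, the map $\bar s$ is surjective on homology in both cases. By (b), its source and target are equivalent simple spaces with finitely generated homology groups. Hence $\bar s$ is a homology isomorphism, and so an equivalence. The last assertion follows from (a).
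\end{proof}

\begin{remark}
The conjecture in \cite{BCCS} asserts that $s$ is homotopic to the composite of $\M\to\bB(\M,\A,*)$ with an equivalence as in (b). By Theorem \ref{thm:4} this holds when we take that equivalence to be $\bar s$. Any other choice changes the composite only by a self-equivalence of the target.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:5}]
Let $Y$ be $F$ or $F^*$, according to the family. We have $\Sigma_+^\infty Y\simeq\bigvee_{j\ge0}Y_j$, as follows. For $F^*\simeq\Omega S^2$ this is James's splitting, with $Y_j=S^{2j}\vee S^{2j+1}$. For $F$ it holds with $Y_0=S^0$ and $Y_j=P^{2j+1}(e)$ for $j\ge1$. Indeed, choose a map $P^3(e)\to F$ that is an isomorphism on $H_2$. The action of $\Omega S^3$ gives a stable map $P^3(e)\wedge\Omega S^3_+\to F$, which is a homology isomorphism by the above description of $H_*(F)$; now apply James's splitting to $\Omega S^3$. Put $n_j=2j+1$, except that $n_0=0$ when $Y=F$.

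We claim that, for each prime $p$, the image of $s_*$ on $H_*(X_{n_j};\bF_p)$ contains $H_*(Y_j;\bF_p)$. For $F^*$ this is Lemma \ref{lem:torus}. For $F$ and $j\ge1$, that lemma shows that $H_{2j}(X_{2j+1})\to H_{2j}(F)=\bZ/e$ is surjective. By \eqref{eq:equivariance}, $s$ is nullhomotopic on the section of $\pi$. By Theorem \ref{thm:1}, the complementary summand $\ker\pi_*$ is killed by $e$. Hence the surjection splits, and the claim follows from the universal coefficient theorem.

The stabilization maps of the spaces $\Conf_n$ admit retractions after applying $\Sigma_+^\infty$ \cite{CMT}. Composing $(s,\pi)\colon X_n\to Y\times\Conf_n$ with the projections to the $Y_j$ and with these retractions, we obtain a map
\[
\Xi\colon\Sigma^\infty_+X_n\longrightarrow\bigvee_{n_j\le n}Y_j\wedge\Sigma^\infty_+\Conf_{n-n_j}.
\]
Let $\alpha\in H_i(Y_j;\bF_p)$, choose $\tilde\alpha\in H_i(X_{n_j};\bF_p)$ with $s_*\tilde\alpha=\alpha$, and let $b\in H_*(\Conf_{n-n_j};\bF_p)$. The map $\pi$ is a map of $\A$-modules, and $s$ is invariant under $\A$ up to homotopy by \eqref{eq:equivariance}. Hence $\Xi_*(\tilde\alpha\cdot b)$ is $\alpha\otimes b$ plus terms whose first factor has degree less than $i$. By induction on $i$, the map $\Xi_*$ is surjective on homology modulo $p$. By Theorem \ref{thm:1}, its source and target have the same finite dimension. So $\Xi$ is a map of finite spectra that is a homology isomorphism modulo every prime, and therefore it is an equivalence.
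\end{proof}

\end{document}
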